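\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\mn{\medskip\noindent}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{The phase diagram of the contact process with mutations on a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the contact process with mutations, a pathogen gives birth on each vacant neighboring site at rate $\lambda$, a newborn founds a new type with probability $r$, and each type is wiped out at rate $1$. We study this process on the tree of degree $d+1$. For every $d\ge2$ we show that there is a phase transition in $r$ exactly when $\lambda_1<\lambda<1/(d-1)$, where $\lambda_1$ is the critical value of the basic contact process. For every $d\ge 2$ and $r>0$ we find an interval of $\lambda$ on which the process survives weakly. For large $d$ we prove that, although the process is not monotone, survival is determined by a single critical curve. This curve is strictly decreasing, the process dies out on it, and
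$\lambda_c(r)=\frac1{d-1+r}+\frac{r^2}{3d^3}+O(d^{-4})$.
\end{abstract}

\footnotetext{{\it Key words and phrases}: mutation, contact process, homogeneous tree, critical value, weak survival. {\it Mathematics Subject Classification}: 60K35.}

\section{Introduction}

Let $T_d$, $d\geq 2$, be the tree in which every site has $d+1$ neighbors. A site is either vacant or occupied by one pathogen, and every pathogen has a type. A pathogen gives birth on each vacant neighbor at rate $\lambda$. The newborn inherits the type of its parent with probability $1-r$, and otherwise receives a type never seen before. Each type dies at rate $1$, and all of its members are then removed together. Unless stated otherwise, we start from one pathogen and take $0<r\le 1$. The case $r=1$ is the basic contact process; see Liggett (1999).

The model is due to Schinazi and Schweinsberg (2008). It was studied on $T_d$ by Liggett, Schinazi and Schweinsberg (2008), henceforth LSS. They proved survival for $\lambda>1/(d-1)$ and extinction for $\lambda\le 1/(d-1+2r)$. They also found an interval of $\lambda$ on which the process dies out for small $r$ and survives for $r$ near $1$. For large $d$, this determines the size of the set of such $\lambda$ to within a factor of three. Finally, they proved that weak survival occurs when $d\ge6$, and stated their belief that it occurs for all $d\geq 2$. Lopes and Rold\'an-Correa (2025) treat a variant of the model and compare it with the same two bounds. We know of no improvement of these results.

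The main difficulty is that the process is not monotone. LSS give an example in which adding a pathogen makes extinction more likely. So it is not clear that there is a critical value at all, and the usual tools for the contact process on trees do not apply.

Our results are stated in Section 2. Section 3 contains some counting identities and a criterion for survival that does not use monotonicity. The three theorems are proved in Sections 4, 5 and 6.

\section{Phase transitions}

Let $A_t$ be the configuration at time $t$. The pathogens {\it survive} if $P(A_t\ne\emptyset\ \forall t)>0$, and {\it die out} otherwise. Let $\lambda_1$ be the critical value for survival of the basic contact process on $T_d$, and let $\lambda_+(r)$ be the positive root of
$$(d^2-1)\lambda^2+(d-3+2r)\lambda-2=0.$$
This root is strictly decreasing in $r$, and $\lambda_+(0)=1/(d-1)$.

\begin{Theo}\label{T1}
Let $d\ge2$.
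\begin{enumerate}
\item If $\lambda>\lambda_+(r)$, the pathogens survive. In particular, if $\lambda\geq\frac1{d-1}$ they survive for all $r>0$.
\item If $\lambda\le\max\{\lambda_1,\frac1{d-1+r}\}$, the pathogens die out. In particular, if $\lambda\leq\lambda_1$ they die out for all $r$.
\item If $\lambda_1<\lambda<\frac1{d-1}$, the pathogens die out for $r$ close to $0$ and survive for $r$ close to $1$.
\end{enumerate}
\end{Theo}

Thus the set of $\lambda$ with a phase transition in $r$ is exactly $(\lambda_1,\frac1{d-1})$. LSS proved part 3 with $\lambda_+(1)$, which is a bound of Pemantle (1992), in place of $\lambda_1$. For $0<r<1$, part 1 improves both of their conditions for survival.

We use three known facts.
\begin{itemize}
\item[(a)] The pathogens survive if $\lambda>1/(d-1)$ (LSS, Theorem 1.1).
\item[(b)] If the basic contact process dies out, then so does the process with mutations with the same $\lambda$ (LSS, Theorem 4 and Remark 5).
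\item[(c)] The basic contact process on $T_d$ dies out at $\lambda_1$ (Pemantle (1992); Morrow, Schinazi and Zhang (1994)).
\end{itemize}

The pathogens {\it survive weakly} if they survive but, almost surely, the starting site is vacant at all large times. For the basic contact process, the existence of this phase was proved by Pemantle (1992) for $d\ge3$ and by Liggett (1996) for $d=2$. Stacey (1996) gave a shorter proof, which relies on additivity.

\begin{Theo}\label{T2}
For every $d\ge2$ and $0<r\le1$, the pathogens survive weakly for all $\lambda$ in an open interval containing $\frac{6}{5(d-1+r)}$. For $d\geq3$ they survive weakly whenever
$$\lambda_+(r)<\lambda\le\frac1{2\sqrt d-2+r}.$$
\end{Theo}

So weak survival occurs in every degree and at every mutation probability. For $d\ge4$, any $\lambda\in[\frac1{d-1},\frac1{2\sqrt d-1}]$ works for all $r$ at once. For $d=2,3$ our interval depends on $r$.

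For large $d$ we can say exactly when the pathogens survive.

\begin{Theo}\label{T3}
There is a $d_0$ such that for $d\ge d_0$ there is a continuous, strictly decreasing function $\lambda_c$ on $(0,1]$ for which
\begin{center}
the pathogens survive if and only if $\lambda>\lambda_c(r)$.
\end{center}
Moreover $\lambda_c(0+)=\frac1{d-1}$, $\lambda_c(1)=\lambda_1$, and, uniformly in $r$,
$$\lambda_c(r)=\frac1{d-1+r}+\frac{r^2}{3d^3}+O(d^{-4}).$$
\end{Theo}

In particular, for $d\geq d_0$ and $\lambda_1<\lambda<1/(d-1)$, there is an $r_c(\lambda)\in(0,1)$ such that the pathogens survive if and only if $r>r_c(\lambda)$.

We have not computed $d_0$, and we have not been able to prove Theorem \ref{T3} for all $d\ge2$. For small $d$, our results do not exclude several transitions between the bounds of Theorem \ref{T1}. Also, Theorem \ref{T3} concerns the positivity of the survival probability. Whether that probability is itself monotone in $r$, as LSS ask, remains open.

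\section{Counting identities and a criterion for survival}

Put $a=\lambda(1-r)$ and $b=\lambda r$, and let $L$ be the generator. A configuration is a finite set $A$ partitioned into types $A^i$. Types are always connected. Since $T_d$ is a tree, the occupied neighbors of a vacant site therefore have distinct types. So do those neighbors of an occupied site that do not share its type. The size $|A_t|$ is dominated by a Yule process, so Dynkin's formula applies to functions bounded by a power of $|A|$.

An edge with both ends occupied is {\it pure} if its ends have the same type, and {\it mixed} otherwise. We use the following counts:
\begin{itemize}
\item $n=|A|$, $N$ is the number of types, and $C$ the number of components;
\item $S$ and $M$ are the numbers of pure and mixed edges, and $B$ is the number of edges with exactly one end occupied;
\item $k_y$ is the number of occupied neighbors of a vacant site $y$, and $G=\sum_{y\notin A}k_y(k_y-1)$;
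\item $j_y$ is the number of mixed edges at an occupied site $y$.
\end{itemize}
Then $n=N+S$, $N=C+M$ and $B=(d-1)n+2C$. A birth on $y$ creates an edge to the parent, and mixed edges to the other $k_y-1$ occupied neighbors. Hence
\begin{equation}\label{e1}
Ln=-n+\lambda B,\qquad LS=-S+aB,\qquad LM=-2M+bB+\lambda G,
\end{equation}
and therefore
\begin{equation}\label{e2}
LN=-N+bB,\qquad LC=M-C-\lambda G.
\end{equation}
Counting components in this way goes back to Pemantle (1992), and LSS used a combination of $N$ and $C$. We include $n$ as well. For $F_\alpha=\alpha n+N+C$,
\begin{equation}\label{e3}
LF_\alpha=[(d-1)\lambda(\alpha+r)-\alpha]\,n+2[\lambda(\alpha+r)-1]\,C-\lambda G.
\end{equation}
If $\lambda<1/(d-1)$, put $\mu=b/(1-(d-1)\lambda)$. At $\alpha=(d-1)\mu$, the coefficient of $n$ in (\ref{e3}) vanishes and that of $C$ is $2(\mu-1)$.

Let $e$ be the number of edges joining two vacant sites $y,z$ with $k_y,k_z\ge1$. Then
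\begin{equation}\label{budget}
\sum_{y\notin A}(k_y-1)^++e\le C.
\end{equation}
Indeed, keep $A$ and the vacant sites with $k_y\ge1$, and contract each component of $A$ to a point. The result is a forest with $\sum k_y+e$ edges and $C+\#\{y:k_y\ge1\}$ vertices.

Call $f$ {\it Lipschitz} if $f(\emptyset)=0$ and, for some $K$, a birth changes $f$ by at most $K$ and the death of a type of size $k$ changes $f$ by at most $Kk$. Call $A$ {\it sparse} if its points are at mutual distance at least $3$.

\begin{Lemma}\label{crit}
Let $\lambda\le1/(d-1)$. Suppose that $f$ is Lipschitz and that, for some $\epsilon>0$, we have $Lf\ge\epsilon n$ everywhere and $f\ge\epsilon n$ on sparse sets. Then the pathogens survive.
\end{Lemma}

\begin{proof}
Since $r>0$, there is a $p\in(1,2]$ with $p(d-1)a<1$. Let $V=\sum_i|A^i|^p$. A type of size $k$ has at most $(d-1)k+2$ vacant neighbors. Its term in $V$ therefore has drift at most $-k^p+ap((d-1)k+2)(k+1)^{p-1}$. New types appear at rate at most $(d+1)bn$. Thus $LV\le-cV+Kn$ for some $c>0$. Here and below, $K$ may change from line to line.

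Start from a sparse set of size $n_0$, and let $\tau_u$ be the time at which $\int_0^t|A_s|\,ds$ reaches $u$, possibly infinite. Then $E\int_0^{\tau_u}V(A_s)\,ds\le K(n_0+u)$. Consider the martingale
$$X_t=f(A_t)-f(A_0)-\int_0^tLf(A_s)\,ds.$$
By the Burkholder--Davis--Gundy inequality, and because $p\le2$,
$$E\sup_{t\le\tau_u}|X_t|^p\le KE\sum_{t\le\tau_u}|X_t-X_{t-}|^p\le KE\int_0^{\tau_u}V(A_s)\,ds\le K(n_0+u).$$
Suppose the process dies at time $\zeta$, and put $I=\int_0^\zeta|A_s|\,ds$. Then $-X_\zeta\ge\epsilon(n_0+I)$. Splitting according to the $j\geq 0$ for which $2^jn_0\le n_0+I<2^{j+1}n_0$, we get
$$P(\zeta<\infty)\le\sum_{j\ge0}\frac{K2^{j+1}n_0}{(\epsilon2^jn_0)^p}\le Kn_0^{1-p}.$$
This is less than $1$ for large $n_0$. Since $r>0$, every sparse set can be reached from a single pathogen.
\end{proof}

\begin{Lemma}\label{kappa}
Let $\lambda\le1/(d-1)$. Suppose that $H$ is Lipschitz, $H\le0$ on sparse sets, and $G+LH\le\kappa C$. If
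\begin{equation}\label{kcond}
2[\lambda(d-1+r)-1]>\kappa\lambda[1-(d-1)\lambda],
\end{equation}
then the pathogens survive at $\lambda$ and at all sufficiently close birth rates.
\end{Lemma}

\begin{proof}
Let $f=F_\alpha-\lambda H$. By (\ref{e3}),
$$Lf\ge[(d-1)\lambda(\alpha+r)-\alpha]\,n+[2\lambda(\alpha+r)-2-\kappa\lambda]\,C.$$
If $\lambda<1/(d-1)$, then (\ref{kcond}) says that $2(\mu-1)>\kappa\lambda$. Both coefficients are then positive for $\alpha$ slightly less than $(d-1)\mu$. If $\lambda=1/(d-1)$, both are positive for large $\alpha$. In either case $Lf\ge\epsilon n$. As $f$ is Lipschitz, an inequality of this form persists when the birth rate is changed slightly. Now use Lemma \ref{crit}, or (a) for rates above $1/(d-1)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem 1.1]
By (a), we may assume $\lambda\le1/(d-1)$. By (\ref{budget}), $G\le(d+1)C$. Apply Lemma \ref{kappa} with $H=0$ and $\kappa=d+1$. Condition (\ref{kcond}) is then equivalent to $\lambda>\lambda_+(r)$.
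\end{proof}

\begin{proof}[Proof of Theorem 1.2]
For $\lambda\le\lambda_1$, use (b) and (c). If $\lambda\le1/(d-1+r)$, then $\mu\le1$. With $\alpha=(d-1)\mu$, (\ref{e3}) shows that $F_\alpha(A_t)$ is a nonnegative supermartingale. So $|A_t|$ is almost surely bounded. But
\begin{equation}\label{infty}
|A_t|\to\infty\quad\text{almost surely on the event of survival,}
\end{equation}
because the probability of dying out from a configuration of size at most $k$ is bounded below for each $k$. Hence the pathogens die out.
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
Extinction for small $r$ follows from part 2. For survival, let $A_t'$ be the basic contact process, with generator $L'$. We first find a $t$ such that
\begin{equation}\label{double}
E^A|A_t'|\ge2|A|\quad\text{for every finite }A.
\end{equation}
The argument uses empty branches, as in Morrow, Schinazi and Zhang (1994). Root the tree. Each $x\in A$ has at least $d$ branches leading away from the root. To each such branch that meets $A$, assign a point of $A$ in it closest to $x$. This assignment is one-to-one, so at least $(d-1)|A|$ of the branches miss $A$. These branches are disjoint. By monotonicity and symmetry, the expected number of points of $A_t'$ in each is at least $(E^{\{x\}}|A_t'|-1)/(d+1)$. Since $\lambda>\lambda_1$, this tends to infinity, which proves (\ref{double}).

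Let $f_0(A)=\int_0^tE^A|A_s'|\,ds$ and $K=f_0(\{x\})$. Then $L'f_0\ge n$ and $f_0\ge(1-e^{-t})n$. By additivity, adding one point to $A$ increases $f_0$ by an amount in $[0,K]$. Births contribute equally to $Lf_0$ and $L'f_0$, so
$$(L'-L)f_0(A)=\sum_i\Big\{f_0(A)-f_0(A\setminus A^i)-\sum_{x\in A^i}[f_0(A)-f_0(A\setminus\{x\})]\Big\}.$$
The $i$th term vanishes if $|A^i|=1$. Otherwise it is at most $K|A^i|\le2K(|A^i|-1)$. Hence $Lf_0\ge n-2KS$, and (\ref{e1}) gives
$$L(f_0-2KS)\ge n-2KaB\ge[1-2K(d+1)\lambda(1-r)]\,n.$$
Since $K$ does not depend on $r$, Lemma \ref{crit} applies when $r$ is close to $1$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We follow the strategy of Pemantle (1992) and Liggett (1996). Counts of small patterns give survival, and weighted counts show that the process leaves its starting site.

Let $\sigma=\sqrt d$. Orient the tree so that each site has one parent and $d$ children. Give the starting site weight $1$, and give each child $1/\sigma$ times the weight $w$ of its parent. An edge has the weight of its parent end. Write $\hat n,\hat S,\hat M,\hat B$ for the weighted versions of $n,S,M,B$. An unoriented path of length two has as its weight the sum of the weights of its edges. Let $\hat G$ be the total weight of such paths with occupied ends and vacant middle. As in (\ref{e1}),
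\begin{gather*}
L\hat n=(2\sigma\lambda-1)\hat n-\lambda(1+1/\sigma)(\hat S+\hat M),\qquad \hat B=(d+\sigma)\hat n-2(\hat S+\hat M),\\
L\hat S=-\hat S+a\hat B,\qquad L\hat M=-2\hat M+b\hat B+\lambda\hat G.
\end{gather*}

\begin{Lemma}\label{local}
Let $0\le\epsilon<1$, and let $R$ be a linear combination of weighted counts of patterns on paths of length two such that
\begin{equation}\label{Rineq}
LR\ge-\lambda\hat G+\epsilon(\hat M-\hat S/2).
\end{equation}
Put
$$\chi=a+\frac{b-\epsilon a/2}{2-\epsilon},\quad\Lambda=\frac{\lambda(1+1/\sigma)}{1+2\chi},\quad\beta=\frac\Lambda{2-\epsilon},\quad\alpha=\Lambda-\frac{\beta\epsilon}2.$$
Suppose that $\Phi=\hat n-\alpha\hat S-\beta(\hat M+R)$ is nonnegative, and that
\begin{equation}\label{chi}
\chi\,[2+(\sigma-1)^2\lambda]>2\sigma\lambda-1.
\end{equation}
Then, at $\lambda$ and at all sufficiently close birth rates, the starting site is almost surely vacant at all large times.
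\end{Lemma}

\begin{proof}
Note that $\alpha a+\beta b=\Lambda\chi$. In the resulting upper bound for $L\Phi$, the coefficients of $\hat S$ and $\hat M$ both equal $\Lambda(1+2\chi)-\lambda(1+1/\sigma)=0$. The coefficient of $\hat n$ is $2\sigma\lambda-1-(d+\sigma)\Lambda\chi$, which is negative by (\ref{chi}). So $L\Phi\le-c\hat n$ for some $c>0$. A birth on $y$ changes $\Phi$ by at most a constant times $w(y)$, so this persists for nearby birth rates, with a smaller $c$.

Since $\Phi\ge0$, we get $\int_0^\infty E\hat n(A_t)\,dt<\infty$. The expected time for which the starting site is occupied is therefore finite. This is also the expected number of deaths at that site.
\end{proof}

One may always take $R=0$ and $\epsilon=0$. Then $\chi=\lambda(1-r/2)$. Since $\hat S+\hat M\le\sigma\hat n$, we have $\Phi\ge0$ as soon as $\sigma\Lambda\le1$, that is, as soon as
\begin{equation}\label{pos}
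\lambda(\sigma-1+r)\le1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2} for $d\ge3$]
If $\lambda(2\sigma-2+r)\le1$, then (\ref{pos}) holds. Also $2\chi\ge2\sigma\lambda-1$, which gives (\ref{chi}). With Theorem 1.1, this proves the second statement.

It remains to see that $\lambda=6/(5(d-1+r))$ is interior to this interval. It lies below the right endpoint because $5d-12\sqrt d+6>0$ for $d\ge3$. Next, $\lambda\ge6/(5d)\geq 1/(2(d-1))$, so
$$(d+1)\lambda[1-(d-1)\lambda]\le\frac{6(d+1)(6-d)}{25d^2}\le\frac8{25}<\frac25=2[\lambda(d-1+r)-1].$$
This says that $\lambda>\lambda_+(r)$.
\end{proof}

For the rest of the section, $d=2$ and $\lambda(1+r)=6/5$. Thus
$$\lambda=0.6+a/2,\qquad b=0.6-a/2,\qquad0\le a<1.2.$$
The next two lemmas complete the proof of Theorem \ref{T2}.

\begin{Lemma}
The pathogens survive at $\lambda$ and at all sufficiently close birth rates.
\end{Lemma}

\begin{proof}
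By Theorem 1.1, we may assume $\lambda<1$. Let $v_k$ count the vacant sites with $k_y=k$, and let $u_j$ count the occupied sites with $j_y=j$. Let $e_{kl}$ count the edges joining two vacant sites with $k$ and $l$ occupied neighbors. Then $G=2v_2+6v_3$, $e=e_{11}+e_{12}+e_{22}$, and $2M=u_1+2u_2+3u_3$. When the type of an occupied site $y$ dies, $y$ becomes a vacant site with $j_y$ occupied neighbors. Hence
\begin{align*}
Lv_2&=-(2+2\lambda)v_2+3v_3+u_2+\lambda(2e_{11}+e_{12}-4e_{22}),\\
Lv_3&=-(3+3\lambda)v_3+u_3+\lambda(e_{12}+4e_{22}).
\end{align*}

Let $J=0.2u_2+0.5u_3$. There are three contributions to $LJ$.
\begin{itemize}
\item Deaths contribute $-0.6u_2-1.4u_3$.
\item An occupied site gains a mixed edge to a vacant neighbor $z$ at rate $b+\lambda(k_z-1)$. This contributes at most $b(0.4u_1+0.3u_2)+0.3\lambda G$.
\item The newborn sites themselves contribute $0.4bv_2+(1.5b+0.6a)v_3$.
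\end{itemize}
Using $a=\lambda-b$ and $b\le0.6$, and then eliminating $u_1$, we get
$$LJ\le0.48M-0.9u_2-2.12u_3+0.3\lambda G+0.24v_2+(0.54+0.6\lambda)v_3.$$

Put $H=0.9v_2+2.1v_3+J-0.48C$. By (\ref{e2}),
\begin{align*}
G+LH\le{}&0.48C+(0.44-0.24\lambda)v_2+(2.94-1.02\lambda)v_3\\
&+\lambda(1.8e_{11}+3e_{12}+4.8e_{22}).
\end{align*}
Since $\lambda\ge0.6$, the coefficients of $v_2$ and $v_3$ are at most $0.525\lambda$ and $3.9\lambda$. A site counted by $v_2$ has only one vacant neighbor, so $e_{12}+2e_{22}\le v_2$. The last term is therefore at most $1.95\lambda e+1.425\lambda v_2$. By (\ref{budget}),
$$G+LH\le0.48C+1.95\lambda(v_2+2v_3+e)\le(0.48+1.95\lambda)C.$$
Finally, with $s=\lambda-0.6\geq0$,
$$0.4-\lambda(1-\lambda)(0.48+1.95\lambda)=0.004-0.138s+2.04s^2+1.95s^3>0,$$
because the quadratic part has negative discriminant. So (\ref{kcond}) holds, and Lemma \ref{kappa} applies.
\end{proof}

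\begin{Lemma}
The hypotheses of Lemma \ref{local} hold for suitable $R$ and $\epsilon$.
\end{Lemma}

\begin{proof}
If $a\ge0.4$, take $R=0$ and $\epsilon=0$. Then (\ref{pos}) holds and $\chi=0.3+0.75a$. The left side of (\ref{chi}) minus the right side is at least $0.188a-0.067>0$.

Now let $a<0.4$. Consider the total weights of the following paths of length two:
\begin{itemize}
\item $\hat U$: both edges are mixed;
\item $\hat X$: one edge is mixed and the other is pure;
\item $\hat Y$: one edge is mixed and the remaining site is vacant;
\item $\hat G_3$: the middle site is vacant and all three of its neighbors are occupied.
\end{itemize}
The paths containing a given edge have total weight $m=5+2\sqrt2$ times the weight of that edge. So $m\hat M=2\hat U+\hat X+\hat Y$, and the paths with a pure edge and a vacant site have total weight at most $m\hat S-\hat X$. Put $\varphi=b+2\lambda$, and note that $1.8\le\varphi\le2$. Then
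\begin{align*}
L\hat G&\ge-(2+2\lambda)\hat G-\lambda\hat G_3+\hat U,\\
L\hat U&\ge-3\hat U+2b\hat G+\lambda\hat G_3+b\hat Y,\\
L\hat X&\le-2\hat X+2a\hat G+a\hat Y+\varphi(m\hat S-\hat X).
\end{align*}
In the first two lines we have dropped only the gains due to births on an end of the path from outside the path. In the third we have bounded the rate of such births by $2\lambda$.

Let $R=c_1\hat G+c_2\hat U-c_3\hat X$, where
$$c_3=\frac{0.042\,b}{2+\varphi},\qquad c_2=0.042\Big(1+\frac a{2+\varphi}\Big),\qquad c_1=3c_2+0.084\,b.$$
Since $\hat G_3\le\hat G$ and $c_1\ge c_2$,
$$LR\ge0.042\,b\,(2\hat U+\hat X+\hat Y)-c_3\varphi m\hat S-[(2+3\lambda)c_1-(2b+\lambda)c_2+2ac_3]\,\hat G.$$
The expression in square brackets equals
$$(9.6+5a)c_2+0.042\,b\,(7.6+3a)+2ac_3\le0.042(14.16+5.85a)\le\lambda.$$
As $\varphi/(2+\varphi)\le1/2$, (\ref{Rineq}) holds with $\epsilon=0.042\,mb<0.2$.

After multiplication by $2-\epsilon$, the left side of (\ref{chi}) minus the right side is
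$$(2a+b-1.5\epsilon a)[2+(3-2\sqrt2)\lambda]-(2\sqrt2\lambda-1)(2-\epsilon).$$
This is a cubic in $a$. Rounding its coefficients down, it is at least $0.0051-0.081a+0.38a^2$. This quadratic has negative discriminant, so (\ref{chi}) holds.

It remains to check that $\Phi\ge0$. Since $b\ge a$, we have $\chi\ge a+b/2$. It follows that $\alpha\le\Lambda<0.65$ and $\beta<0.37$. Also $c_2<0.05$ and $c_1<0.21$. Charge each edge to its child end, and each path to an end that is a child of its middle. The two paths that can be charged to $x$ have total weight less than $6.25\,w(x)$. The negative terms of $\Phi$ thus charge an occupied site $x$ at most $w(x)$ times
$$\sigma\alpha,\qquad\sigma\beta+6.25\beta c_2,\qquad\text{or}\qquad6.25\beta c_1,$$
according as the edge to its parent is pure, is mixed, or leads to a vacant site. All three numbers are less than $1$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

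By Theorem \ref{T1}, we need only consider $1/d\le\lambda\le1/(d-1)$. In this section $d$ is large, and $K$ and $c$ denote positive absolute constants.

We first show that survival is decided by the sign of the growth rate $\gamma$ of $E|A_t|$. We then compare any two zeros of $\gamma$. The tools are a spine, in the spirit of Lyons, Pemantle and Peres (1995), and a distance of the kind used by Hairer, Mattingly and Scheutzow (2011).

Give the types positive integer labels, and give vacant sites the label $0$. A {\it marked configuration} is a pair $\xi=(A,o)$ with $o\in A$. Write $|z|$ for the distance from $z$ to $o$, and $\xi_0$ for the marked configuration with one pathogen. All functions of $\xi$ will be invariant under relabeling and under automorphisms of the tree. Let
$$Q_t\phi(A,o)=E^A\sum_y\phi(A_t,y),$$
where $y$ ranges over the living descendants of the pathogen at $o$, itself included. Thus $E^A|A_t|=\sum_{x\in A}Q_t1(A,x)$. The generator of this semigroup is
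\begin{align*}
\cG\phi(A,o)={}&\sum_{\text{births}}q(A,A')[\phi(A',o)-\phi(A,o)]+\sum_{i:\,o\notin A^i}[\phi(A\setminus A^i,o)-\phi(A,o)]\\
&-\phi(A,o)+\sum_{\text{births from $o$}}q(A,A')\,\phi(A',y).
\end{align*}
Here $q(A,A')\in\{a,b\}$ is the rate of the birth, and $y$ is the site of the newborn.

It follows that $Q_t=e^{((d+1)\lambda-1)t}P_t$, where $P_t$ is the semigroup of the following killed process $\xi_t$. Births occur as usual, and each type other than that of $o$ dies at rate $1$. In addition, the mark attempts a step to each neighbor $y$ at rate $\lambda$. If $y$ is vacant, then $o$ gives birth on $y$ and the mark moves there. If $y$ is occupied, the process is killed. Let $\cA$ be its generator. All functions are set to $0$ after killing. Note that $0\le(d+1)\lambda-1\le2/(d-1)$.

For $10/d\le\rho\le1/10$, let
$$W(\xi)=\sum_{z\in A\setminus\{o\}}\rho^{|z|-1},$$
and let $Z$ be this function for $\rho=1/10$.

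\begin{Lemma}\label{drift}
We have $\cA W\le-W/2+3$ and $\cG Z^2\le-Z^2/3+K$.
\end{Lemma}

\begin{proof}
For large $d$, $\lambda(d\rho+1/\rho)\le1/8$ and $1\le\lambda(d+1)\le3/2$. Deaths decrease $W$. Births contribute at most $W/8+3/2$ to $\cA W$. A step to $y$ adds $1$ for the old mark, multiplies the terms from the branch through $y$ by $1/\rho$, and multiplies the other terms by $\rho$. So steps and killing contribute at most $W/8+3/2-W$. This proves the first inequality.

A birth increases $Z$ by at most $1$, so births contribute at most $(2Z+1)(Z/8+3/2)$ to $\cA Z^2$. After a step to $y$, the value of $Z$ is at most $1+Z/10+10Z_y$, where $Z_y$ is the part of $Z$ from the branch through $y$. So steps and killing contribute at most $3(1+Z/10)^2+200\lambda Z^2-Z^2$. Hence $\cA Z^2\le-Z^2/2+K$, and the second inequality follows.
\end{proof}

Let $\xi$ and $\xi'$ have the same mark, carrying the same label. Let $D$ be the sum of $\rho^{|z|-1}$ over the sites $z$ where their labels differ. Write $W'=W(\xi')$, and note that $D\le W+W'$. Define
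$$\delta(\xi,\xi')=\min(D,1)^{1/4}(1+W+W')^{3/4},$$
$$[\phi]=\sup_{\xi\neq\xi'}\frac{|\phi(\xi)-\phi(\xi')|}{\delta(\xi,\xi')},\qquad\|\phi\|=|\phi(\xi_0)|+[\phi].$$
The functions of finite norm form a Banach space, which depends on $\rho$ but not on $(\lambda,r)$. They satisfy $|\phi|\le\|\phi\|(1+W)^{3/4}$.

\begin{Lemma}\label{gap}
There are a real number $\gamma=\gamma(\lambda,r)$, a function $h$ with $\|h-1\|\le1/200$, and a linear functional $\nu$ with $\nu(1)=1$, such that for all $t\geq0$,
$$\|e^{-\gamma t}Q_t\phi-\nu(\phi)h\|\le Ke^{-ct}\|\phi\|.$$
The number $\gamma$ does not depend on $\rho$.
\end{Lemma}

\begin{proof}
Couple the processes started from $\xi$ and $\xi'$ by using the same attempted births and steps, the same mutation decisions, the same fresh labels, and the same death times for each label. Deaths then create no disagreements. A birth can create one only if the two labels at the parent's site already differ.

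Let $\tau$ be the first time that either process is killed. Before $\tau$, the computation for $W$ applies to $D$ without the constant terms. Hence $E[D_t;t<\tau]\le e^{-t/2}D$. The rate at which exactly one of the two processes is killed is at most $\lambda D_t$.

Set $\Delta_t=\min(D_t,1)$ for $t<\tau$. For $t\ge\tau$, set $\Delta_t=1$ if exactly one process was killed at time $\tau$, and $\Delta_t=0$ otherwise. With $\epsilon=e^{-t/2}+2\lambda\le2$, we have
$$E\Delta_t\le\min(1,\epsilon D),\qquad E(1+W_t+W_t')\le13+\epsilon(W+W'),$$
the second by Lemma \ref{drift}. In all cases,
$$|\phi(\xi_t)-\phi(\xi_t')|\le\|\phi\|\,\Delta_t^{1/4}(1+W_t+W_t')^{3/4}.$$
By H\"older's inequality,
$$|P_t\phi(\xi)-P_t\phi(\xi')|\le K\|\phi\|\big\{(\epsilon D)^{1/4}+\min(D,1)^{1/4}\epsilon^{3/4}(W+W')^{3/4}\big\}.$$
Since $D\le\min(D,1)(1+W+W')$, this gives
\begin{equation}\label{contr}
[P_t\phi]\le K(e^{-t/2}+2\lambda)^{1/4}\|\phi\|.
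\end{equation}
Starting from $\xi_0$ we have $EW_t\le6$, and the killing rate is at most $\lambda W_t$. So $|P_t\phi(\xi_0)|\le7\|\phi\|$ and $P_t1(\xi_0)\ge1-6\lambda t$.

Let $\eta>0$ be small. Choose $t_0$ large, and then $d$ large. Let $\Gamma\phi$ be the constant function $Q_{t_0}\phi(\xi_0)$. By the preceding estimates, we can arrange that
$$\|Q_{t_0}-\Gamma\|\le\eta,\qquad\|\Gamma\|\le8,\qquad\Gamma1=z_0\cdot1\ \text{ with }|z_0-1|\le\eta.$$
The resolvent of the rank one operator $\Gamma$ is $z^{-1}+\Gamma/(z(z-z_0))$. It is bounded by an absolute constant outside the discs $|z|<1/2$ and $|z-1|<1/4$. For small $\eta$, a Neumann series shows that the same is true for $Q_{t_0}$.

Integrate around the two circles. The spectral projection $\Pi$ of $Q_{t_0}$ for the second disc is within $K\eta$ of $\Gamma/z_0$, with $K$ independent of $t_0$, and so has rank one. Moreover $\|Q_{t_0}^k(I-\Pi)\|\le K2^{-k}$. Fix $\eta$ so that $h=\Pi1$ satisfies $\|h-1\|\le1/200$, and write $\Pi\phi=\nu(\phi)h$.

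The operators $Q_t$ commute with $\Pi$ and are uniformly bounded for $t\le t_0$. Hence $Q_th=e^{\gamma t}h$ for a real $\gamma$ with $e^{\gamma t_0}\ge3/4$, and the estimate follows. Finally, $\gamma=\lim t^{-1}\log Q_t1(\xi_0)$, which does not involve $\rho$.
\end{proof}

\begin{Lemma}\label{sign}
The function $\gamma$ is continuous, and the pathogens survive if and only if $\gamma>0$.
\end{Lemma}

\begin{proof}
Take $\rho=10/d$. Any finite set $A$ has at most $4d^{\lfloor k/2\rfloor}|A|$ ordered pairs at distance $k$. To see this, orient the tree as in Section 5. The path from $x$ to $z$ makes some steps to parents and then $j$ steps to children. After interchanging $x$ and $z$ if necessary, $j\le k/2$. Given $x$ and $j$, there are at most $d^j$ choices of $z$, which gives the bound. Therefore
$$\sum_{x\in A}(1+W(A,x))\le|A|\Big(1+4\sum_{k\ge1}\rho^{k-1}d^{\lfloor k/2\rfloor}\Big)\le50|A|.$$
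By Lemma \ref{gap}, there is an absolute constant $t_1$ such that for all $t\ge t_1$ and all $A$,
\begin{equation}\label{growth}
\tfrac12e^{\gamma t}|A|\le E^A|A_t|\le\tfrac32e^{\gamma t}|A|.
\end{equation}
So $\gamma$ is the uniform limit of $t^{-1}\log E|A_t|$, which is continuous in $(\lambda,r)$ for each $t$.

If $\gamma\le0$, then $E|A_t|$ is bounded, and the pathogens die out by (\ref{infty}) and Fatou's lemma. If $\gamma>0$, choose $t$ so that $E^A|A_t|\ge2|A|$ for all $A$, and let $f(A)=\int_0^tE^A|A_s|\,ds$. Then $Lf\ge n$ and $f\ge(1-e^{-t})n$. Couple two unmarked processes as in the proof of Lemma \ref{gap}. The expected number of sites where their labels differ grows by a factor of at most $e^{(d+1)\lambda s}$ in time $s$. Hence $f$ is Lipschitz, and Lemma \ref{crit} applies.
\end{proof}

From now on $\rho=10^{-4}$, so that $\rho^{1/4}=1/10$ and $W\le Z$. Let $g(A,o)$ be the number of occupied sites at distance two from $o$ that are separated from $o$ by a vacant site. Then $\sum_{x\in A}g(A,x)=G$, and
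\begin{equation}\label{gnorm}
\|g\|\le K\sqrt d.
\end{equation}
Indeed, if $D<1$, then $\xi$ and $\xi'$ agree at the neighbors of $o$, and $|g(\xi)-g(\xi')|\le D/\rho$. If $D\ge1$, use $g\le\min\{d(d+1),W/\rho\}\le K\sqrt d\,W^{3/4}$.

Call $(\lambda,r)$ {\it critical} if $\gamma(\lambda,r)=0$. At a critical point, let $\pi_t$ be the probability measure proportional to $\int_0^tQ_s(\xi_0,\cdot)\,ds$. By Lemma \ref{gap}, the normalizing constant grows linearly in $t$, and $\pi_t(g)\to\nu(g)$. Integrating the second inequality of Lemma \ref{drift} gives
\begin{equation}\label{mom}
\pi_t(Z^2)\le K.
\end{equation}

\begin{Lemma}\label{ident}
At a critical point,
$$\frac1\lambda=d-1+r-\lambda\nu(g)\qquad\text{and}\qquad\nu(g)=\frac{r^2}3+O(1/d).$$
\end{Lemma}

\begin{proof}
For the finitely many functions $f$ below, let $\bar f$ be the limit of
$$\int_0^tEf(A_s)\,ds\Big/\int_0^tE|A_s|\,ds$$
along a common sequence $t\to\infty$. Each such $f$ is bounded by a multiple of $n$, and $E|A_t|$ is bounded. So Dynkin's formula gives $\overline{Lf}=0$. By (\ref{e1}) and (\ref{e2}),
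$$\lambda\bar B=1,\qquad\bar N=r,\qquad2\bar C=r-\lambda\bar G,\qquad2\bar M=r+\lambda\bar G.$$
Since $\bar G=\nu(g)$ and $\bar B=d-1+2\bar C$, the first identity follows. Also $\bar G\le K$, by (\ref{mom}) and $g\le10Z$.

Let $U=\sum_{y\in A}j_y(j_y-1)$. Then
$$LG=-2G+U+\lambda\mathcal E_1,\qquad LU=-3U+4b(d+1)M+\lambda\mathcal E_2.$$
The term $4b(d+1)M=2b(d+1)\sum j_y$ accounts for mutant births from sites with a mixed edge, as if all of their neighbors were vacant. The errors $\mathcal E_1$ and $\mathcal E_2$ are bounded in absolute value by a constant times the sum of
$$\sum_{y\notin A}k_y^2(k_y-1),\qquad\sum_{y\sim z,\ y,z\notin A}k_yk_z,\qquad\sum_{y\sim z,\ y\in A,\ z\notin A}j_y(k_z-1),\qquad\sum_{y\sim z,\ y,z\in A}j_y .$$
Each of these counts pairs or triples of pathogens within distance three of each other. Each is therefore at most $K\sum_{x\in A}(1+Z(A,x)^2)$. By (\ref{mom}), the averages of the errors are bounded by $K$. Since $b(d+1)=r+O(1/d)$ and $\bar M=r/2+O(1/d)$, we get $\bar U=2r^2/3+O(1/d)$. Then $\bar G=r^2/3+O(1/d)$.
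\end{proof}

\begin{Lemma}\label{lip}
If $(\lambda,r)$ and $(\lambda',r')$ are critical and $r\ge r'$, then
$$\tfrac12(r-r')\le\frac1\lambda-\frac1{\lambda'}\le2(r-r').$$
\end{Lemma}

\begin{proof}
Use primes for objects at $(\lambda',r')$, and put $\theta=|r-r'|+|1/\lambda-1/\lambda'|$. Let
$$\psi=\int_0^\infty Q_t(g-\nu(g))\,dt.$$
By Lemma \ref{gap} and (\ref{gnorm}), $\|\psi\|\le K\sqrt d$ and $\cG\psi=\nu(g)-g$. Since $Q_t'\psi(\xi_0)$ is bounded in $t$, we have $\pi_t'(\cG'\psi)\to0$. Therefore
\begin{equation}\label{diff}
\nu'(g)-\nu(g)=\lim_{t\to\infty}\pi_t'\big((\cG'-\cG)\psi\big).
\end{equation}

The two generators differ only in their birth rates, and $|a-a'|+|b-b'|\le K\theta/d$. A birth on $y$ changes $\psi$ by at most $K\|\psi\|10^{-|y|}(1+Z)$. The sum of $10^{-|y|}$ over all possible births is at most $Kd(1+Z)$. The last sum in $\cG\psi$ has at most $2(d+1)$ terms, and in each of them $|\psi(A',y)|\le K\|\psi\|(1+Z)$. Thus
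$$|(\cG'-\cG)\psi|\le K\sqrt d\,\theta\,(1+Z^2).$$
By (\ref{mom}) and (\ref{diff}), $|\nu'(g)-\nu(g)|\le K\sqrt d\,\theta$. Subtracting the two instances of the first identity of Lemma \ref{ident}, we obtain
$$\Big|\Big(\frac1\lambda-\frac1{\lambda'}\Big)-(r-r')\Big|=|\lambda\nu(g)-\lambda'\nu'(g)|\le\frac{K\theta}{\sqrt d}\le\frac\theta3$$
for large $d$. This implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $r>0$. By Theorem \ref{T1} and Lemma \ref{sign}, $\gamma(1/d,r)\le0<\gamma(1/(d-1),r)$. So the continuous function $\gamma(\cdot,r)$ has a zero $\lambda_c(r)$. It is unique by Lemma \ref{lip} with $r=r'$. Hence $\gamma>0$ exactly when $\lambda>\lambda_c(r)$, and Lemma \ref{sign} gives the criterion for survival.

By Lemma \ref{lip}, $\lambda_c$ is continuous and strictly decreasing. By definition $\lambda_c(1)=\lambda_1$, and Theorem \ref{T1} gives $\lambda_c(0+)=1/(d-1)$. Finally, Lemma \ref{ident} gives
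$$\frac1{\lambda_c(r)}=d-1+r-\frac{r^2}{3d}+O(d^{-2}),$$
which is equivalent to the stated expansion.
\end{proof}

\bigskip
\begin{center}
{\bf\Large References}
\end{center}

\mn M. Hairer, J. C. Mattingly and M. Scheutzow (2011). Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. {\it Probab. Theory Related Fields}, {\bf 149}, 223--259.

\mn T. M. Liggett (1996). Multiple transition points for the contact process on the binary tree. {\it Ann. Probab.}, {\bf 24}, 1675--1710.

\mn T. M. Liggett (1999). {\it Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, Berlin.

\mn T. M. Liggett, R. B. Schinazi and J. Schweinsberg (2008). A contact process with mutations on a tree. {\it Stochastic Process. Appl.}, {\bf 118}, 319--332. Theorem numbers refer to arXiv:math/0612564.

\mn F. Lopes and A. Rold\'an-Correa (2025). A contact process with stronger mutations on trees. arXiv:2509.08112.

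\mn R. Lyons, R. Pemantle and Y. Peres (1995). Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. {\it Ann. Probab.}, {\bf 23}, 1125--1138.

\mn G. J. Morrow, R. B. Schinazi and Y. Zhang (1994). The critical contact process on a homogeneous tree. {\it J. Appl. Probab.}, {\bf 31}, 250--255.

\mn R. Pemantle (1992). The contact process on trees. {\it Ann. Probab.}, {\bf 20}, 2089--2116.

\mn R. B. Schinazi and J. Schweinsberg (2008). Spatial and non-spatial stochastic models for immune response. {\it Markov Process. Related Fields}, {\bf 14}, 255--276.

\mn A. M. Stacey (1996). The existence of an intermediate phase for the contact process on trees. {\it Ann. Probab.}, {\bf 24}, 1711--1726.

\end{document}
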